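\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,cite}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\di}{\partial}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\title{\bf Arbitrarily moving black holes of the Vaidya type in Lovelock and quasi-topological gravity as point particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Black holes of the Vaidya type are constructed on an arbitrary timelike world line of flat, AdS or dS space and are represented as point particles. This is done in any dimension $D\ge4$ for all Lovelock theories, and for $D\ge5$ also for quasi-topological theories, including the infinite towers with regular black holes. The construction rests on an identity: on Kerr-Schild metrics attached to the light cones of a world line, the nonlinear field equations of all these theories coincide with the linearized Einstein equations for a single tensor field. The identity gives exact accelerated solutions and gives the field equations a meaning on the world line itself. All components of the source are found as distributions, and they do not depend on the regularization within the Kerr-Schild class. A null liquid with pressure is included up to a sharp bound on the strength of its singularity. The earlier results of Petrov for a black hole at rest and of Damour for the photon rocket, both in 4-dimensional general relativity, are recovered as particular cases.
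\end{abstract}

\section{Introduction}
\label{Introduction}

The curvature singularity of a black hole is usually excluded from spacetime, so that the field equations say nothing about it. An alternative is to keep the singular set and to describe its source by generalized functions. Because the equations are nonlinear, this is not always possible. Geroch and Traschen \cite{GT} showed that a natural class of metrics with distributional curvature admits no source on a world line. For Kerr-Schild metrics in general relativity (GR) the obstacle can be avoided, since their mixed Einstein tensor is linear in the perturbation \cite{GG}. The sources of the Schwarzschild and Kerr-Newman solutions were obtained in this way in \cite{BN}, see also \cite{HS}.

A convenient setting for the problem is the field-theoretical formulation of GR \cite{GPP}, where a finite perturbation of the metric is a field on a fixed background. Petrov used it to represent the Schwarzschild black hole as a point mass \cite{Petrov_old}. In \cite{Petrov_2023} he extended the representation to black holes of the Vaidya type with flat and (anti-)de Sitter [(A)dS] asymptotics. That work is our starting point. It treats a spherically symmetric black hole at rest in 4-dimensional GR, and it gives the energy density and the energy flux. When the infalling null liquid has pressure, the answer contains a product $\Theta(r)\delta(\bm r)$. The function $\Theta$ is infinite at $r=0$ for all the equations of state compatible with flat or AdS asymptotics, so in these cases the expression is formal.

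Moving analogues of the Vaidya solution are known in GR. They are the photon rockets of Kinnersley \cite{Kinnersley}, generalized to include charge, a cosmological constant and extra dimensions in \cite{BV,GS,Podolsky}. For $D=4$ and a flat background, Damour \cite{Damour} proved that the Kinnersley perturbation solves the linearized equations in the sense of distributions, the source being a point mass together with null dust. The sources of this metric were also studied in \cite{Luna}.

Much less is known beyond GR. In Lovelock gravity \cite{Lovelock} and in quasi-topological gravity \cite{QT,BHM}, static black holes are determined by an algebraic equation \cite{Wheeler,BHM}. Infinite towers of quasi-topological terms can make them regular \cite{BCH}. Spherically symmetric solutions of the Vaidya type are given in \cite{Cai,FYZ}, and their charges in pure Lovelock gravity in \cite{Petrov_2021}. Frolov \cite{Frolov_1,Frolov_2} has related the spherically symmetric quasi-topological solutions to charges in an auxiliary nonlinear electrodynamics, and has asked whether this construction survives without spherical symmetry. Outside that symmetry the Kerr-Schild ansatz leads in general to nonlinear Lovelock equations \cite{EK}, while the quasi-topological equations are in general of the fourth order. Cubic curvature corrections to another accelerated solution, the C-metric, have been found to first order in the couplings \cite{CDJ}. To the best of our knowledge, neither photon rockets nor their pointlike sources have been obtained in general Lovelock or quasi-topological theories.

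The goal of the present paper is to obtain both. We show that in each of these theories, for every timelike world line $z(v)$ with velocity $u^\mu$ and for a variable mass $M(v)$, the field equations reduce to the same algebraic equation as in the static case. The source of the resulting metric is
\be
t^{\mu\nu}=\int dv\,M(v)\,u^\mu u^\nu\,\delta_D\big(x,z(v)\big)+\mu\,k^\mu k^\nu ,
\label{intro}
\ee
where $k^\mu$ is null and the density $\mu$ is the same in all the theories. We also find the source when the null liquid has pressure.

As in \cite{Petrov_2023}, we test the point particle picture against three requirements. We strengthen the first of them.
\begin{itemize}
\item[(i)] The singular set is a world line of the background. All components of the source are well defined distributions, and they are limits of the sources of regular metrics in the full nonlinear theory.
\item[(ii)] Far from the world line the perturbation has the Newtonian fall-off.
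\item[(iii)] The physical light cone lies within the background one (the $\eta$-causality of \cite{Pitts}).
\end{itemize}

The plan is the following. Section \ref{Theories} defines the theories and lists the known facts that we use. In section \ref{Solutions} we prove the linearization identity (\ref{main}) and derive the exact solutions. Their charges are calculated in section \ref{Charges}. In section \ref{Point} we extend the equations to the world line and find the source, see (\ref{t_regular}) and (\ref{t_singular}). Section \ref{Concluding} discusses the results and their limits.

\section{The theories and the field-theoretical notions}
\label{Theories}

Let the dimension be $D=n+2\ge4$ and the signature be $(-+\dots+)$. Take the gravitational action $(2\kappa)^{-1}\int d^Dx\sqrt{-g}\,L$, where $L$ is a polynomial in contractions of the Riemann tensor with the metric. With $P^{\mu\nu\rho\tau}=\di L/\di R_{\mu\nu\rho\tau}$ the field equations are
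\be
\cE_{\mu\nu}\equiv P_\mu{}^{\rho\tau\pi}R_{\nu\rho\tau\pi}-\half g_{\mu\nu}L+2\nabla^\rho\nabla^\tau P_{\mu\rho\nu\tau}=\kappa T_{\mu\nu},
\label{eqs}
\ee
and $\nabla_\mu\cE^\mu{}_\nu\equiv0$. We consider two classes of theories.
\begin{itemize}
\item[(L)] Lovelock theories, including GR. Here $\nabla_\mu P^{\mu\nu\rho\tau}=0$ for every metric.
\item[(Q)] Quasi-topological theories in $D\ge5$. Here $\nabla_\mu P^{\mu\nu\rho\tau}=0$ is required only for static spherically symmetric metrics. These are the theories of type II in \cite{BHM}.
\end{itemize}

We use one published fact about their solutions (see \cite{Wheeler}, and Proposition 4 of \cite{BHM} with its proof). Each theory determines a polynomial $W$ such that, for
\be
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_n^2,\qquad f=1-r^2\psi(r),
\label{static}
\ee
the non-zero components of (\ref{eqs}) are
\be
\cE^t{}_t=\cE^r{}_r=\cE_1\equiv-\frac{n\left[r^{n+1}W(\psi)\right]'}{2r^n},\qquad
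\cE^i{}_j=\cE_2\,\delta^i_j\equiv-\frac{\left[r^{n+1}W(\psi)\right]''}{2r^{n-1}}\,\delta^i_j .
\label{E12}
\ee
A prime always means $\di_r$, and $i,j$ label the angular directions. These are polynomial identities in $\psi$, $r\psi'$ and $r^2\psi''$, so the sign of $f$ is irrelevant. In GR, $W=\psi-2\Lambda/[n(n+1)]$.

We also admit infinite towers of densities of the class (Q), for which $W$ is a power series \cite{BCH}. Then $\cE^\mu{}_\nu$ means the sum of the contributions of all orders, and $\psi$ is assumed to lie inside the interval of convergence of $W$.

The background $\bar g_{\mu\nu}$ is a space of constant curvature $\lambda$ with $W(\lambda)=0$, that is, a flat, dS or AdS vacuum of the theory. On it define the linearized Einstein operator
\be
G^L_{\mu\nu}(h)=\frac{d}{d\epsilon}\Big[G_{\mu\nu}+\half n(n+1)\lambda\,g_{\mu\nu}\Big]_{g=\bar g+\epsilon h}\bigg|_{\epsilon=0}.
\label{GL}
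\ee
In the field-theoretical form of GR one puts $g_{\mu\nu}=\bar g_{\mu\nu}+h_{\mu\nu}$ and writes the exact equations as
\be
G^L_{\mu\nu}(h)=\kappa\,t_{\mu\nu},
\label{FT}
\ee
where the total energy-momentum $t_{\mu\nu}$ collects the matter and all nonlinear terms \cite{GPP,Petrov_2023}. We keep the form (\ref{FT}) in all the theories, but the appropriate variable $h_{\mu\nu}$ will differ from $g_{\mu\nu}-\bar g_{\mu\nu}$.

Three standard properties of $G^L$ are needed. It is formally self-adjoint. It obeys $\bar\nabla^\mu G^L_{\mu\nu}\equiv0$. Finally, for a Killing vector $\bar\xi^\mu$ of the background,
\be
\kappa^{-1}\sqrt{-\bar g}\;G^{L\mu}{}_\nu(h)\,\bar\xi^\nu=\di_\nu{\cal I}^{\mu\nu}(h,\bar\xi),
\label{super}
\ee
where the superpotential ${\cal I}^{\mu\nu}$ is an antisymmetric tensor density, linear in $h_{\mu\nu}$ and its first derivatives \cite{AD}.

\section{The Vaidya type solutions with an arbitrary world line}
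\label{Solutions}

\subsection{The metrics and their curvature}

Let $\Gamma$ be a smooth timelike world line $z(v)$ of the background, with proper time $v$, velocity $u$ and acceleration $a=a^IE_I$. Here $E_I$, $I=1,\dots,n+1$, is a Fermi-Walker transported orthonormal spatial frame. We use advanced coordinates of the Newman-Unti type \cite{NU,Podolsky}. For a unit vector $\zeta=\zeta^IE_I$, the point $(v,r,\zeta)$ lies at the affine distance $r$ along the past-directed null geodesic leaving $z(v)$ with the tangent $k=-u+\zeta$. We work in a neighbourhood of $\Gamma$, not necessarily small, which these rays cover once. Put
\be
\alpha=a_I\zeta^I,\qquad a_\perp^I=a^I-\alpha\zeta^I .
\ee

Represent (A)dS space as the quadric $x\cdot x=1/\lambda$ in a flat space; for $\lambda=0$ use Minkowski space itself. Then $x=z+rk$, $\dot u=a+\lambda z$ and $\dot E_I=a_Iu$, where a dot means $\di_v$. Hence
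\be
dx=(u-\lambda rz)\,dv+k\,(dr-r\alpha\,dv)+r\,(d\zeta^I-a^I_\perp dv)E_I .
\label{dx}
\ee
Choose angles $y^i$ which are constant along the flow $\dot\zeta=a_\perp$, and let $\gamma_{ij}(v,y)$ be the metric of the unit sphere in these angles. The field $a_\perp$ is the gradient of $\alpha$ on the sphere, and the Hessian of $\alpha$ is $-\alpha\gamma_{ij}$. Therefore $\dot\gamma_{ij}=-2\alpha\gamma_{ij}$. Squaring (\ref{dx}) shows that $\bar g=g[\lambda]$, where $g[\psi]$ denotes the metric
\be
ds^2=-F\,dv^2+2\,dv\,dr+r^2\gamma_{ij}dy^idy^j,\qquad F=f+2r\alpha,\qquad f=1-r^2\psi .
\label{metric}
\ee
The functions $a^I(v)$ define a world line for any $\lambda$. So $g[\psi]$ has constant curvature for every constant $\psi$, and $g[0]$ is flat.

Now let $\psi(v,r,y)$ be an arbitrary function, smooth for $r>0$. Then (\ref{metric}) has the Kerr-Schild form
\be
g_{\mu\nu}=\bar g_{\mu\nu}+r^2(\psi-\lambda)\,k_\mu k_\nu,\qquad k_\mu=\di_\mu v,\qquad k^\mu\di_\mu=\di_r .
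\label{KS}
\ee
The following objects do not depend on $\psi$: $k^\mu$, $k_\mu$, the volume element $r^n dv\,dr\,d\Omega_n$, and the projector $q^\mu{}_\nu$ onto the spheres of constant $v$ and $r$.

Let $\theta^i$ be an orthonormal coframe of $\gamma$ with $\dot\theta^i=-\alpha\theta^i$, and let $\omega^{ij}$ be its connection at fixed $v$. Then $d\theta^i+\omega^{ij}\wedge\theta^j=-\alpha\,dv\wedge\theta^i$. In the coframe
\be
e^+=dv,\qquad e^-=dr-\half F\,dv,\qquad e^i=r\theta^i
\label{frame}
\ee
one has $ds^2=2e^+e^-+e^ie^i$. The first structure equations are solved by $\omega^{ij}$ and
\be
\omega^{+-}=\left(\alpha+\half f'\right)dv,\qquad \omega^{i+}=\theta^i,\qquad \omega^{i-}=\half f\theta^i+\frac{F_{,i}}{2r}\,dv,
\label{connection}
\ee
where $F_{,i}\theta^i$ is the angular part of $dF$. Since $g[0]$ is flat, only the terms containing $\psi$ have to be kept in the curvature forms. For example, in $\Omega^{i-}=d\omega^{i-}+\omega^{ij}\wedge\omega^{j-}+\omega^{i-}\wedge\omega^{+-}$ such terms without angular derivatives of $\psi$ are
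\[
\left[\half f'dr+\left(\half\dot f-\alpha(f-1)-{\textstyle\frac14}ff'\right)dv\right]\wedge\theta^i .
\]
Substituting $dr=e^-+(\half f+r\alpha)e^+$ and treating the other forms in the same way, we get
\be
\begin{aligned}
\Omega^{+-}&=A\,e^+\wedge e^-+\dots, &\qquad \Omega^{i+}&=B\,e^i\wedge e^+,\\
\Omega^{ij}&=\psi\,e^i\wedge e^j+\dots, & \Omega^{i-}&=B\,e^i\wedge e^-+N\,e^i\wedge e^++\dots,
\end{aligned}
\label{curvature}
\ee
where
\be
A=\half(r^2\psi)'',\qquad B=\psi+\half r\psi',\qquad N=\half r\,\cD\psi,\qquad \cD\equiv\di_v+\alpha r\di_r .
\label{ABN}
\ee
The dots stand for terms with angular derivatives of $\psi$. They are multiples of $e^k\wedge e^+$ in $\Omega^{+-}$ and $\Omega^{ij}$, and multiples of $e^j\wedge e^k$, $e^-\wedge e^+$ and $e^k\wedge e^+$ in $\Omega^{i-}$. Their coefficients will not be needed. For $\psi=\psi(v,r)$ they are absent, and the acceleration enters the curvature only through $\cD$.

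\subsection{The absence of higher derivatives}
\label{higher}

For $a\neq0$ the metric (\ref{metric}) is in general not spherically symmetric, so the definition of the class (Q) does not apply to it. Nevertheless, we now prove that $\nabla_\mu P^{\mu\nu\rho\tau}=0$ on it whenever $\psi=\psi(v,r)$.

We begin with the algebraic form of $P$. Let the indices $a,b,c,d$ label a Lorentzian 2-plane and $i,j,k,l$ its orthogonal complement. Consider curvature tensors whose independent non-zero components are
\be
R^{ab}{}_{cd}=2A\,\delta^a_{[c}\delta^b_{d]},\qquad R^{ai}{}_{bj}=\big(B\delta^a_b+\hat B^a_b\big)\delta^i_j,\qquad R^{ij}{}_{kl}=2\psi\,\delta^i_{[k}\delta^j_{l]},
\label{algebraic}
\ee
with a symmetric traceless $\hat B$, so that $\hat B^a_c\hat B^c_b=\beta^2\delta^a_b$. Any polynomial contraction of (\ref{algebraic}) is built from the two projectors and $\hat B$. Therefore $P$, which has the index symmetries of the curvature, is also of the form (\ref{algebraic}), with
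\[
(A,\,B,\,\psi,\,\hat B)\ \to\ (X,\,Y,\,Z,\,S\hat B).
\]
Here $X,Y,Z,S$ are polynomials in $A,B,\psi,\beta^2$ fixed by the theory.

Next we extract the restrictions that (Q) places on these polynomials, by an elimination of higher derivatives similar to that in \cite{BHM}. On a spherically symmetric metric with the areal radius $r$, a tensor of this form obeys
\be
\nabla_\mu P^{\mu b}{}_{cb}=\nabla_cX+\frac nr\left[(X-Y)\nabla_cr+S\hat B^d_c\nabla_dr\right],
\label{div1}
\ee
and, if $\hat B\equiv0$,
\be
\nabla_\mu P^{\mu i}{}_{cj}=\left[\nabla_cY+\frac{n-1}{r}(Y-Z)\nabla_cr\right]\delta^i_j .
\label{div2}
\ee
Take the static metric $-H(l)^2dt^2+dl^2+r(l)^2d\Omega_n^2$ with $r_l\ne0$, where a subscript denotes a derivative. Let $\beta$ be the eigenvalue of $\hat B$ in the direction $l$. Then
\[
A=-\frac{H_{ll}}{H},\qquad B+\beta=-\frac{r_{ll}}{r},\qquad B-\beta=-\frac{H_lr_l}{Hr},\qquad \psi=\frac{1-r_l^2}{r^2},
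\]
and these four quantities range over an open set. The expression (\ref{div1}) must vanish. The third derivatives $H_{lll}$ and $r_{lll}$ enter it only through $X_l$, so $X$ depends neither on $A$ nor on $B+\beta$. Being even in $\beta$, it does not depend on $B-\beta$ either. Thus $X=X(\psi)$. Since $\psi_l=2r_l(B+\beta-\psi)/r$, the even and odd parts of (\ref{div1}) in $\beta$ give the polynomial identities
\be
Y=X+\frac2nX_\psi\,(B-\psi),\qquad S=-\frac2nX_\psi .
\label{YS}
\ee
On the metrics (\ref{static}), where $\hat B=0$, equation (\ref{div2}) gives in addition $Z=Y+rY'/(n-1)$.

Return to $g[\psi]$ with $\psi=\psi(v,r)$. By (\ref{curvature}) its curvature is (\ref{algebraic}) with $\hat B^a_b=Nk^ak_b$ and $\beta=0$. Hence $X,Y,Z$ are the same as for the static metric (\ref{static}) with the same radial profile. By (\ref{ABN}) and (\ref{YS}), the frame components of $P$ are expressed through the one function $X=X(\psi(v,r))$:
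\be
X,\qquad Y=X+\frac{rX'}{n},\qquad Z=Y+\frac{rY'}{n-1},\qquad SN=-\frac rn\,\cD X .
\label{PX}
\ee

It remains to calculate the divergence. For an \emph{arbitrary} function $X(v,r)$, let $P\{X\}$ be the set of frame components (\ref{PX}). Let ${\rm div}_\psi P\{X\}$ be the frame components of its divergence in the metric $g[\psi]$. This expression has three properties.
\begin{itemize}
\item[(a)] It is linear in $X$. It vanishes for constant $X$, because then $P\{X\}$ is built from Kronecker symbols.
\item[(b)] By (\ref{frame}) and (\ref{connection}), at a given point it depends on $\psi$ only through the values of $\psi$ and $\psi'$ at that point.
\item[(c)] ${\rm div}_\phi P\{\phi\}=0$ for every $\phi(v,r)$. Indeed, the Gauss-Bonnet density belongs to both (L) and (Q). It contains $A$ in the term $4n(n-1)A\psi$, so for it $X=n(n-1)\psi$. Its tensor $P$ on $g[\phi]$ is therefore $n(n-1)P\{\phi\}$, and this tensor is divergence-free on any metric.
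\end{itemize}
At a point where $X'\ne0$ and $\psi'\ne0$, choose constants $c_0$ and $c_1\neq0$ such that $\phi=c_0+c_1X$ has $\phi=\psi$ and $\phi'=\psi'$ there. At that point
\[
c_1\,{\rm div}_\psi P\{X\}={\rm div}_\psi P\{\phi\}={\rm div}_\phi P\{\phi\}=0 .
\]
At the other points add $\epsilon r$ to $X$ and to $\psi$, and let $\epsilon\to0$. Thus \emph{in every theory of the class (Q), $\nabla_\mu P^{\mu\nu\rho\tau}=0$ on $g[\psi]$ for every world line and every $\psi(v,r)$.}

\subsection{Exact linearization of the field equations}
\label{linearization}

From now on $\psi=\psi(v,r,y)$ is arbitrary in the class (L), and $\psi=\psi(v,r)$ in the class (Q). In both cases the last term of $\cE_{\mu\nu}$ in (\ref{eqs}) vanishes, and $\cE^\mu{}_\nu$ is a polynomial in the curvature.

We use boost weights \cite{CMPP}. In a frame component, an upper index $+$ or a lower index $-$ counts as $+1$, and an upper $-$ or a lower $+$ counts as $-1$. Weights add under products and are preserved by contractions. The curvature (\ref{curvature}) has no components of positive weight. The term $N$ and all the omitted terms have negative weight. The components of weight zero, $A$, $B$ and $\psi$, are those of the static metric (\ref{static}) with the same radial profile. So $\cE^\mu{}_\nu$ has no part of positive weight, and its part of weight zero is (\ref{E12}):
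\be
\cE^\mu{}_\nu=\cE_1\,(\delta^\mu_\nu-q^\mu{}_\nu)+\cE_2\,q^\mu{}_\nu+k^\mu w_\nu+w^\mu k_\nu+c\,k^\mu k_\nu .
\label{structure}
\ee
The vector $w^\mu$, which is tangent to the spheres, and the scalar $c$ are still unknown. We find them by integrating the Bianchi identity along the rays, as is done in the Bondi-Sachs formalism.

The divergence of a mixed tensor of the form (\ref{structure}), with any coefficients, is the same in all the metrics $g[\psi]$. To see this, subtract the term $\cE_1\delta^\mu_\nu$, whose divergence is $\di_\nu\cE_1$. For the remainder $\tilde\cE$ one has
\be
\nabla_\mu\tilde\cE^\mu{}_\nu=\frac{1}{\sqrt{-g}}\,\di_\mu\big(\sqrt{-g}\,\tilde\cE^\mu{}_\nu\big)-\half\tilde\cE^{\mu\rho}\di_\nu g_{\mu\rho}.
\label{divergence}
\ee
Here $\sqrt{-g}$ and $\tilde\cE^{\mu\rho}$ do not involve $g_{vv}$, which is the only component containing $\psi$, and $\tilde\cE^{vv}=0$.

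Let $G^\mu{}_\nu[\phi]$ be the Einstein tensor of $g[\phi]$, and compare $\cE^\mu{}_\nu$ with $G^\mu{}_\nu[W(\psi)]$. Both have the form (\ref{structure}), and by (\ref{E12}) they have the same $\cE_1$ and $\cE_2$. Each is conserved in its own metric, and therefore both are conserved in $\bar g$. So their difference $k^\mu\tilde w_\nu+\tilde w^\mu k_\nu+\tilde c\,k^\mu k_\nu$ is conserved. The coordinate components $\nu=i$ of (\ref{divergence}) then read
\[
\di_r(r^n\tilde w_i)=0 .
\]
Now $\tilde w_i$ at a point depends only on $\psi$ near that point. Multiply $\psi$ by a function of $r$ which equals 1 near the given point and 0 near another point of the same ray. This does not change $\tilde w_i$ at the first point. Near the second point both metrics have constant curvature, and $\tilde w_i=0$ there. Hence $\tilde w_i\equiv0$ for every $\psi$. The component $\nu=v$ now reads $\di_r(r^n\tilde c)=0$, and the same argument gives $\tilde c\equiv0$. Therefore $\cE^\mu{}_\nu=G^\mu{}_\nu[W(\psi)]$.

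The vector $k^\mu$ is null and geodesic in the flat metric $g[0]$, so $G^\mu{}_\nu[\phi]$ is linear in $\phi$ \cite{GG}. Substituting $g[\lambda+\epsilon\phi]$ into (\ref{GL}) gives $G^\mu{}_\nu[\phi]=\bar g^{\mu\rho}G^L_{\rho\nu}(r^2\phi\,k\otimes k)$. We arrive at the central result. \emph{For every timelike world line, for every $\psi(v,r,y)$ in a Lovelock theory and every $\psi(v,r)$ in a quasi-topological theory,}
\be
\boxed{\ \cE^\mu{}_\nu\big(g[\psi]\big)=\bar g^{\mu\rho}\,G^L_{\rho\nu}(h),\qquad h_{\mu\nu}=r^2\,W(\psi)\,k_\mu k_\nu\ }
\label{main}
\ee
\emph{identically for $r>0$.} For an infinite tower the identity holds order by order. It can be summed, because the series for $W(\psi)$ converges locally uniformly with all its derivatives.

Thus the exact equations (\ref{eqs}) take the field-theoretical form (\ref{FT}) with $t^\mu{}_\nu=T^\mu{}_\nu$. All the nonlinearity is contained in the algebraic relation between $h_{\mu\nu}$ and the metric. In GR, $h_{\mu\nu}=g_{\mu\nu}-\bar g_{\mu\nu}$. In spherical symmetry, (\ref{main}) reduces to the known equations of \cite{Cai,FYZ,Frolov_2}. Below, indices of $T^\mu{}_\nu$ are moved with $\bar g_{\mu\nu}$.

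\subsection{The solutions with a generalized null liquid}
\label{liquid}

Define the mass function $m$ by
\be
W(\psi)=\frac{\kappa_n\,m}{r^{n+1}},\qquad \kappa_n=\frac{2\kappa}{n\Omega_n},
\label{mass}
\ee
where $\Omega_n$ is the area of the unit $n$-sphere. For $D=4$ and $\kappa=8\pi$ one has $\kappa_2=2$. Let $m=m(v,r)$. By (\ref{curvature}), $G^-{}_+[\phi]=\half nr\,\cD\phi$. Then (\ref{main}) shows that $g[\psi]$ solves (\ref{eqs}) with
\be
T^\mu{}_\nu=\mu\,k^\mu k_\nu-\varrho\,(\delta^\mu_\nu-q^\mu{}_\nu)+p\,q^\mu{}_\nu ,
\label{T}
\ee
\be
\mu=\frac{\dot m+\alpha\left[rm'-(n+1)m\right]}{\Omega_nr^n},\qquad \varrho=\frac{m'}{\Omega_nr^n},\qquad p=-\frac{r\,m''}{n\Omega_nr^n}.
\label{densities}
\ee
The generalized null liquid of \cite{Husain,Cai,Petrov_2023} has the equation of state $p=-\sigma\varrho$ with a constant $\sigma$. It integrates to
\be
m=M(v)+C(v)\Theta(r),\qquad
\Theta=\begin{cases}r^s/s,& s\ne0,\\ \ln r,& s=0,\end{cases}\qquad s=n\sigma+1 .
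\label{MC}
\ee
The metrics of \cite{Petrov_2023} are those with $D=4$, $a=0$ and $-1\le s\le1$. Our $M$ includes the constant mass, and our $C$ is one half of the function used there.

For null dust, $C=0$, we have
\be
W(\psi)=\frac{\kappa_nM(v)}{r^{D-1}},\qquad \mu=\frac{\dot M-(D-1)M\,a_I\zeta^I}{\Omega_n\,r^{D-2}}.
\label{rocket}
\ee
Suppose that $W_\psi>0$ for $\psi>\lambda$ and that $W$ is unbounded there. Then (\ref{rocket}) defines a smooth metric for all $r>0$ and every $M(v)>0$. Two examples with $\lambda=0$ are
\begin{align}
W&=\psi+\ell^2\psi^2: & \psi&=\frac{1}{2\ell^2}\left(\sqrt{1+\frac{4\ell^2\kappa_nM(v)}{r^{D-1}}}-1\right),
\label{EGB}\\
W&=\frac{\psi}{1-\ell^2\psi}: & \psi&=\frac{\kappa_nM(v)}{r^{D-1}+\ell^2\kappa_nM(v)} .
\label{Hayward}
\end{align}
The first is an arbitrarily accelerated black hole of Einstein-Gauss-Bonnet gravity. The second is an arbitrarily accelerated Hayward black hole in the tower of \cite{BCH}, for odd $D$.

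Let us discuss these solutions. First, the angular pattern in (\ref{rocket}) does not depend on the theory. It is the time reverse of the pattern known in GR \cite{Podolsky}, and time reversal of our solutions gives rockets that emit radiation. For $M>0$ the density $\mu$ is non-negative exactly when $\dot M\ge(D-1)M|a|$.

Second, by (\ref{connection}) the future null expansions of a sphere of constant $v$ and $r$ are $nf/2r$ and $-n/r$. So the spheres with $r^2\psi>1$ are trapped for any acceleration. It is in this quasi-local sense that we speak of black holes.

Third, in Lovelock theories (\ref{rocket}) exhausts the solutions of the form (\ref{metric}) with $T^\mu{}_\nu\propto k^\mu k_\nu$. Indeed, let $m$ depend on the angles. The angular components of the conservation law for (\ref{structure}) are $\di_i\cE_2+r^{-n}(r^nw_i)'=0$. The locality argument of subsection \ref{linearization} integrates them to $r^nw_i=\half\kappa_n\,\di_i(rm'-m)$. Hence $\cE_1=0$ and $w_i=0$ force $m=M(v)$. In vacuum one has in addition $\dot M=0$ and $Ma^I=0$, so a black hole of non-zero mass moves along a geodesic of the background.

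\section{Total masses, momenta and their fluxes}
\label{Charges}

For any Killing vector $\bar\xi^\mu$ of the background, define the charge inside the sphere $r=r_0$ on a cone of constant $v$:
\be
{\cal P}(\bar\xi)=\oint_{v,\,r_0}d^ny\;{\cal I}^{vr}(h,\bar\xi).
\ee
It depends on $m(v,r)$ only near $r_0$, so we may replace $m$ by a function that vanishes near $r=0$. By (\ref{super}) and (\ref{main}) the charge is then the integral over the cone of $\sqrt{-\bar g}\,k_\mu T^\mu{}_\nu\bar\xi^\nu=-\sqrt{-\bar g}\,\varrho\,k_\nu\bar\xi^\nu$. The product $k_\nu\bar\xi^\nu$ is constant along each ray, and its average over the directions is $-u_\nu\bar\xi^\nu(z(v))$. Using (\ref{densities}) we obtain
\be
{\cal P}(\bar\xi)=m(v,r_0)\;u_\mu\bar\xi^\mu\big(z(v)\big).
\label{charge}
\ee
For $a=0$ and $\bar\xi=-\di_v$ this is the mass $m(v,r_0)$, found for $D=4$ in \cite{Petrov_2023}.

For null dust (\ref{charge}) does not depend on $r_0$. All $D(D+1)/2$ charges are then those of a spinless particle of mass $M(v)$ at $z(v)$. Their fluxes are $\dot{\cal P}(\bar\xi)=(\dot Mu_\mu+Ma_\mu)\bar\xi^\mu$. To interpret them, let $\langle\cdot\rangle$ be the average over the unit sphere, so that
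\be
\langle\zeta^\mu\zeta^\nu\rangle=\frac{\Delta^{\mu\nu}}{n+1},\qquad \Delta^{\mu\nu}=\bar g^{\mu\nu}+u^\mu u^\nu,
\label{average}
\ee
while the odd moments vanish. Then (\ref{rocket}) gives
\be
\dot Mu^\mu+Ma^\mu=\oint d\Omega_n\,r^n\mu\,(u^\mu-\zeta^\mu).
\label{motion}
\ee
The right-hand side is the momentum brought in by the radiation per unit proper time. Thus the black hole obeys the equation of motion of an absorbing point particle, without corrections from the higher curvature terms.

\section{Point particle interpretation}
\label{Point}

\subsection{The field equations on the world line}

The left-hand side of (\ref{main}) contains powers of a singular curvature and has no direct meaning on $\Gamma$. The right-hand side is linear in $h_{\mu\nu}$ and has smooth coefficients. Let $m=m(v,r)$, and assume that
\be
\int_{v_1}^{v_2}dv\int_0^{r_0}dr\;r\,|m(v,r)|<\infty
\label{L1}
\ee
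for every finite interval of $v$ and small $r_0$. This says precisely that $h_{\mu\nu}=\kappa_n m\,r^{1-n}k_\mu k_\nu$ is locally integrable in the background. Therefore
\be
t_{\mu\nu}=\kappa^{-1}G^L_{\mu\nu}(h)
\label{t_def}
\ee
is a distribution. It coincides with $T_{\mu\nu}$ outside $\Gamma$ and obeys $\bar\nabla^\mu t_{\mu\nu}=0$ everywhere.

Let us show that (\ref{t_def}) is also the source in the nonlinear theory. By a \emph{regularization} we mean a family of metrics $g[\psi_\epsilon]$ with two properties. The functions $\psi_\epsilon$ are smooth in $(v,r,\zeta)$ up to and including $r=0$, and
\be
r^2W(\psi_\epsilon)\to r^2W(\psi)\quad\text{in }L^1_{\rm loc}\text{ as }\epsilon\to0 .
\label{regularization}
\ee
In the class (L) the functions $\psi_\epsilon$ may depend on the angles in any way. In the class (Q) they depend on $v$ and $r$ only. For a tower they lie inside the interval of convergence, also at $r=0$.

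Condition (\ref{regularization}) is mild. If $W$ is a polynomial or is monotonic, it holds whenever $\psi_\epsilon\to\psi$ pointwise and $\psi_\epsilon$ lies between $\lambda$ and $\psi$. Indeed, then $|W(\psi_\epsilon)|\le{\rm const}\,(1+|W(\psi)|)$, and dominated convergence applies. An example is
\[
\psi_\epsilon=\lambda+\chi(r/\epsilon)(\psi-\lambda),
\]
where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ near zero and $\chi=1$ for large argument. These metrics are smooth everywhere and equal to $\bar g$ near $\Gamma$.

In smooth background coordinates the components of $h_\epsilon=r^2W(\psi_\epsilon)\,k\otimes k$ are $r^2$ times smooth functions of $(v,r,\zeta)$. Each derivative lowers the power of $r$ by at most one. So $h_\epsilon$ has continuous first and bounded second derivatives, and the distribution $G^L(h_\epsilon)$ is a locally bounded function. By (\ref{main}) this function is $\cE(g[\psi_\epsilon])$. Since $h_\epsilon\to h$ in $L^1_{\rm loc}$, we conclude that \emph{for every regularization}
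\be
\cE^\mu{}_\nu\big(g[\psi_\epsilon]\big)\ \to\ \kappa\,t^\mu{}_\nu\qquad\text{\emph{in the sense of distributions.}}
\label{limit}
\ee

\subsection{The pointlike energy-momentum distribution}

We now calculate $t^{\mu\nu}$. Let $\varphi_{\mu\nu}$ be a smooth symmetric test tensor of compact support, and let $t[\varphi]$ be the value of the distribution on it. Introduce the averages
\be
\begin{aligned}
K&=\langle k^\mu k^\nu\varphi_{\mu\nu}\rangle, &\qquad J&=\langle\alpha\,k^\mu k^\nu\varphi_{\mu\nu}\rangle,\\
U&=\langle(\bar g^{\mu\nu}-q^{\mu\nu})\varphi_{\mu\nu}\rangle, & V&=n^{-1}\langle q^{\mu\nu}\varphi_{\mu\nu}\rangle .
\end{aligned}
\ee
They are smooth functions of $v$ and $r\ge0$. By the self-adjointness of $G^L$,
\be
t[\varphi]=\int dv\int_0^\infty dr\;m\,Q,\qquad Q=\frac{2r}{n}\,\big\langle k^\mu k^\nu G^L_{\mu\nu}(\varphi)\big\rangle .
\label{tQ}
\ee
The function $Q$ does not depend on $m$, so it can be found from mass functions that vanish near $r=0$. For those, $t[\varphi]$ is the ordinary integral of (\ref{T}),
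\[
\int dv\,dr\left\{\dot mK+\left[rm'-(n+1)m\right]J-m'U-rm''V\right\},
\]
and integration by parts gives
\be
Q=-\dot K-(rJ)'-(n+1)J+U'-(rV)'' .
\label{Q}
\ee
Now take any $m$ that satisfies (\ref{L1}). The integral (\ref{tQ}) converges absolutely, so it is the limit of the integrals over $r>r_0$. Insert (\ref{Q}) and integrate by parts in the opposite direction, keeping the boundary terms:
\be
t[\varphi]=\lim_{r_0\to0}\left\{\int_{r>r_0}d^Dx\sqrt{-\bar g}\;T^{\mu\nu}\varphi_{\mu\nu}+\int dv\,{\cal B}(v,r_0)\right\},
\label{master}
\ee
\be
{\cal B}=m\,(V-U+rV'+rJ)-rm'V .
\label{boundary}
\ee

We need the averages near $r=0$. The forms (\ref{connection}) and $\omega^{ij}$ vanish on $\di_r$, so $k^\mu$ and $q^{\mu\nu}$ are parallel along the rays. At $r=0$ they equal $-u^\mu+\zeta^\mu$ and $\Delta^{\mu\nu}-\zeta^\mu\zeta^\nu$. Write $\dot\varphi_{\mu\nu}=u^\rho\bar\nabla_\rho\varphi_{\mu\nu}$ on $\Gamma$. Then (\ref{average}) gives, at $r=0$,
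\be
\begin{gathered}
V=\frac{\Delta^{\mu\nu}\varphi_{\mu\nu}}{n+1},\qquad V-U=u^\mu u^\nu\varphi_{\mu\nu},\qquad J=-\frac{2u^\mu a^\nu\varphi_{\mu\nu}}{n+1},\\
V'=-\frac{\Delta^{\mu\nu}\dot\varphi_{\mu\nu}}{n+1},\qquad U'=\left(u^\mu u^\nu-\frac{\Delta^{\mu\nu}}{n+1}\right)\dot\varphi_{\mu\nu}.
\end{gathered}
\label{values}
\ee
As a check, these values and $K=[u^\mu u^\nu+\Delta^{\mu\nu}/(n+1)]\varphi_{\mu\nu}$ make (\ref{Q}) vanish at $r=0$, as (\ref{tQ}) requires.

Suppose that $m\to M(v)$ and $rm'\to0$ as $r\to0$, locally uniformly in $v$. Then ${\cal B}\to Mu^\mu u^\nu\varphi_{\mu\nu}$, and (\ref{master}) becomes
\be
\boxed{\ t^{\mu\nu}=\int dv\,M(v)\,u^\mu u^\nu\,\delta_D\big(x,z(v)\big)+T^{\mu\nu}.\ }
\label{t_regular}
\ee
Here $\delta_D$ is the invariant $\delta$-function of the background, and $T^{\mu\nu}$ acts by the improper integral in (\ref{master}). For null dust, and for (\ref{MC}) with $s>0$, that integral converges absolutely. This proves (\ref{intro}).

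Let us discuss the result. First, the part concentrated on $\Gamma$ is exactly the energy-momentum of a point particle. It has no stresses, and it depends neither on the theory nor on $\lambda$. For $D=4$ and $a=0$, its energy component is the distribution found in \cite{Petrov_2023}. For $D=4$, $\lambda=0$ and null dust, (\ref{t_regular}) is the time reverse of the source in \cite{Damour}.

Second, the choice of the variable $h_{\mu\nu}$ is essential. Suppose one keeps $g_{\mu\nu}-\bar g_{\mu\nu}$ as the field and defines the total energy-momentum by the linearized equations of the theory, as in \cite{Petrov_2021,Petrov_2023}. Linearizing (\ref{main}) shows that this replaces $m$ by
\[
m_{\rm lin}=\kappa_n^{-1}W_\psi(\lambda)\,r^{n+1}(\psi-\lambda).
\]
Let $W$ have degree $j\ge2$ and let $m=M>0$. Near $r=0$ both $\psi$ and $r\psi'=-(n+1)W/W_\psi$ are $O(r^{-(n+1)/j})$. So $m_{\rm lin}$ and $rm'_{\rm lin}$ tend to zero, and by (\ref{t_regular}) no $\delta$-function appears. The mass is then ascribed to the surrounding gravitational field. It is $h_{\mu\nu}$ that reproduces the limit (\ref{limit}).

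\subsection{The null liquid with a singular mass function}

Turn to (\ref{MC}) with $s\le0$, where $\Theta(0)$ is infinite and $T^{\mu\nu}$ is not locally integrable. Condition (\ref{L1}) still holds for $s>-2$. The contribution of $C$ to (\ref{boundary}) is
\be
C\left[\Theta\,(V-U+rV'+rJ)-r^sV\right].
\label{BC}
\ee
Up to terms that vanish at $r=0$, it is a combination of $r^s$ and $r^{s+1}$, or of $\ln r$ and $1$ when $s=0$. Since the limit (\ref{master}) exists, the volume integral there has the opposite divergent terms. Discarding the negative powers of $r_0$ and $\ln r_0$ in that integral defines the Hadamard finite part ${\rm Pf}\,T^{\mu\nu}$.

A finite term is present in (\ref{BC}) only in two cases. For $s=0$ it is $-CV$. For $s=-1$, by (\ref{values}), it is
\[
-C\,(3V'-U'+J)=C\left(u^\mu u^\nu+\frac{2\Delta^{\mu\nu}}{n+1}\right)\dot\varphi_{\mu\nu}+\frac{2C}{n+1}\,u^\mu a^\nu\varphi_{\mu\nu}.
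\]
Integrate this by parts in $v$, using that both $u^\mu u^\nu$ and $\Delta^{\mu\nu}$ have the derivative $u^\mu a^\nu+a^\mu u^\nu$ along $\Gamma$. As a result, \emph{for $-2<s\le0$,}
\be
t^{\mu\nu}=\int dv\left[M\,u^\mu u^\nu+\Sigma^{\mu\nu}\right]\delta_D\big(x,z(v)\big)+{\rm Pf}\,T^{\mu\nu},
\label{t_singular}
\ee
\emph{where $\Sigma^{\mu\nu}=0$ for $s\ne0,-1$, and}
\begin{align}
s=0:&\quad \Sigma^{\mu\nu}=-\frac{C\,\Delta^{\mu\nu}}{D-1},\\
s=-1:&\quad \Sigma^{\mu\nu}=-\dot C\left(u^\mu u^\nu+\frac{2\Delta^{\mu\nu}}{D-1}\right)-\frac{D}{D-1}\,C\,(u^\mu a^\nu+a^\mu u^\nu).
\label{Schott}
\end{align}

For $D=4$, formulae (\ref{t_regular}) and (\ref{t_singular}) cover the whole range $-1\le\sigma\le0$ of \cite{Petrov_2023}. The product $\Theta(r)\delta(\bm r)$ is replaced by finite expressions. The split of (\ref{t_singular}) into two terms refers to our definition of Pf, but by (\ref{limit}) their sum is unambiguous. The case $s=-1$ with constant $C=e^2/2$ is the Bonnor-Vaidya metric of charge $e$ \cite{BV}. There $\Sigma^{\mu\nu}=-\frac23e^2(u^\mu a^\nu+a^\mu u^\nu)$, which has the structure of the Schott term of electrodynamics.

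The bound $s>-2$ is sharp. Let $s\le-2$ and $C\not\equiv0$, and consider the cut-off mass functions $\chi(r/\epsilon)m$. Take $\varphi_{\mu\nu}=\phi\,\bar g_{\mu\nu}$, where $\phi=\phi_0(\tau)|\bm x|^2$ near $\Gamma$ in Fermi coordinates $(\tau,\bm x)$, and $\int C\phi_0\,dv\neq0$. Then $K=J=0$ and $U=2V=2\langle\phi\rangle$, so (\ref{Q}) gives $Q=-r\langle\phi\rangle''=-2r\phi_0(v)+O(r^2)$. The value of the regularized source on $\varphi$ is
\[
\int dr\,\chi(r/\epsilon)\,\Theta(r)\left[-2r\int C\phi_0\,dv+O(r^2)\right]+O(1),
\]
which diverges as $\epsilon\to0$. So for $s\le-2$ these sources have no limit.

\subsection{Asymptotics and light cones}

Requirement (i) has been established under the condition (\ref{L1}). For requirement (ii), let $W_\psi(\lambda)\ne0$, let $m$ be bounded at large $r$, and take the branch of (\ref{mass}) with $\psi\to\lambda$. Then
\be
g_{\mu\nu}-\bar g_{\mu\nu}=\frac{\kappa_n\,m}{W_\psi(\lambda)\,r^{D-3}}\left[1+O(r^{1-D})\right]k_\mu k_\nu ,
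\ee
which is the Newtonian fall-off in $D$ dimensions. In a degenerate vacuum, $W_\psi(\lambda)=0$, the metric approaches the background more slowly. Even then $h_{\mu\nu}$ has the Newtonian fall-off, and our formulae for $t^{\mu\nu}$ remain valid. An example is pure Lovelock gravity with flat asymptotics.

For requirement (iii), (\ref{KS}) gives for any vector $\xi^\mu$
\be
g_{\mu\nu}\xi^\mu\xi^\nu=\bar g_{\mu\nu}\xi^\mu\xi^\nu+r^2(\psi-\lambda)(k_\mu\xi^\mu)^2 .
\ee
Hence the physical cone lies within the background cone exactly where $\psi\ge\lambda$. For increasing $W$ this means $m\ge0$, whatever the acceleration. In a non-degenerate vacuum, the null dust solutions with $M>0$ of subsection \ref{liquid} therefore satisfy all three requirements. For a liquid with $s\le0$ and $\varrho>0$ the function $m$ is negative near $\Gamma$, and (iii) fails there. This happens already in GR.

\section{Concluding remarks and discussion}
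\label{Concluding}

We have extended the point particle representation of \cite{Petrov_2023} to arbitrary motion, to all dimensions $D\ge4$, and to all Lovelock and (type II) quasi-topological theories. The main new ingredient is the identity (\ref{main}). It gives the exact solutions (\ref{rocket}), and it explains why a field equation of any degree in the curvature has the distributional limit (\ref{limit}). The complete source is (\ref{t_regular}) or (\ref{t_singular}). We have not met (\ref{t_singular}) in the literature even for 4-dimensional GR.

Regular black holes deserve a comment. It was noted in \cite{Petrov_2023} that in GR they appear as extended bodies. In the quasi-topological towers the answer is different. For (\ref{Hayward}) with $M>0$, the functions $A$, $B$ and $\psi$ are bounded by a constant times $\ell^{-2}$. By the weight argument, polynomial invariants of the Riemann tensor depend on these functions only. So the invariants are bounded independently of the mass and of the acceleration. Nevertheless, the source (\ref{t_regular}) contains a $\delta$-function with the full mass $M(v)$. The two facts are compatible because at $r=0$ the function $\psi$ reaches $\ell^{-2}$, where the series for $W$ diverges. In the static case this agrees with the auxiliary point charge of \cite{Frolov_1}. Regular geometries with other singular sources are studied in \cite{BHMV}.

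The auxiliary picture of \cite{Frolov_1,Frolov_2} also extends to the solutions (\ref{rocket}). In flat space of dimension $D+1$, introduce the coordinates (\ref{metric}) with the same $a^I(v)$. The 2-form $\psi\,dr\wedge dv$ is closed. The volume density is $r^{D-1}\sqrt\gamma$, with $\di_v\ln\sqrt\gamma=-(D-1)\alpha$. So the divergence of the induction $W(\psi)\,\di_r\wedge\di_v$ is, up to a sign convention, the null current $\kappa_nr^{1-D}[\dot M-(D-1)\alpha M]\,\di_r$. Its angular pattern is the one in (\ref{rocket}). For this family, the question of \cite{Frolov_2} thus has a positive answer.

Finally, we state the limits of the results. Independence of the regularization is proved within the Kerr-Schild family (\ref{metric}), so there is no conflict with \cite{GT}. In the class (Q) we have not treated profiles that depend on the angles, nor the non-polynomial theories in four dimensions. The acceleration is driven by radiation, so the solutions are not vacuum analogues of the C-metric. Rotation is not included. It requires a twisting congruence, for which our argument does not apply, because the curvature of weight zero is no longer that of a static metric.

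\begin{thebibliography}{99}

\bibitem{GT} R. Geroch and J. Traschen, Phys. Rev. D {\bf 36}, 1017 (1987).

\bibitem{GG} M. G\"urses and F. G\"ursey, J. Math. Phys. {\bf 16}, 2385 (1975); T. Dereli and M. G\"urses, Phys. Lett. B {\bf 171}, 209 (1986).

\bibitem{BN} H. Balasin and H. Nachbagauer, Class. Quantum Grav. {\bf 10}, 2271 (1993); {\bf 11}, 1453 (1994).

\bibitem{HS} J. M. Heinzle and R. Steinbauer, J. Math. Phys. {\bf 43}, 1493 (2002).

\bibitem{GPP} L. P. Grishchuk, A. N. Petrov and A. D. Popova, Commun. Math. Phys. {\bf 94}, 379 (1984).

\bibitem{Petrov_old} A. N. Petrov, Found. Phys. Lett. {\bf 18}, 477 (2005); Gen. Relativ. Gravit. {\bf 50}, 6 (2018).

\bibitem{Petrov_2023} A. N. Petrov, Black holes of the Vaidya type with flat and (A)dS asymptotics as point particles, arXiv:2305.11705.

\bibitem{Kinnersley} W. Kinnersley, Phys. Rev. {\bf 186}, 1335 (1969).

\bibitem{BV} W. B. Bonnor and P. C. Vaidya, in {\em General Relativity: Papers in Honour of J. L. Synge}, ed. L. O'Raifeartaigh (Clarendon Press, Oxford, 1972).

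\bibitem{GS} M. G\"urses and \"O. Sar{\i}o\u{g}lu, Accelerated charge Kerr-Schild metrics in $D$ dimensions, arXiv:gr-qc/0203097.

\bibitem{Podolsky} J. Podolsk\'y and M. Ortaggio, Class. Quantum Grav. {\bf 23}, 5785 (2006); J. Podolsk\'y, Photon rockets moving arbitrarily in any dimension, arXiv:1006.1583.

\bibitem{Damour} T. Damour, Photon rockets and gravitational radiation, Class. Quantum Grav. {\bf 12}, 725 (1995), arXiv:gr-qc/9412063.

\bibitem{Luna} A. Luna, R. Monteiro, I. Nicholson, D. O'Connell and C. D. White, The double copy: Bremsstrahlung and accelerating black holes, arXiv:1603.05737.

\bibitem{Lovelock} D. Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).

\bibitem{QT} J. Oliva and S. Ray, Class. Quantum Grav. {\bf 27}, 225002 (2010); R. C. Myers and B. Robinson, JHEP {\bf 08}, 067 (2010).

\bibitem{BHM} P. Bueno, R. A. Hennigar and \'A. J. Murcia, Birkhoff implies quasi-topological, arXiv:2510.25823.

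\bibitem{Wheeler} D. G. Boulware and S. Deser, Phys. Rev. Lett. {\bf 55}, 2656 (1985); J. T. Wheeler, Nucl. Phys. B {\bf 273}, 732 (1986).

\bibitem{BCH} P. Bueno, P. A. Cano and R. A. Hennigar, Regular black holes from pure gravity, Phys. Lett. B {\bf 861}, 139260 (2025).

\bibitem{Cai} R.-G. Cai, L.-M. Cao, Y.-P. Hu and S. P. Kim, Phys. Rev. D {\bf 78}, 124012 (2008).

\bibitem{FYZ} V. P. Frolov, C.-M. Yoo and A. Zelnikov, Vaidya-type solutions of quasitopological gravity interacting with nonlinear electrodynamics, arXiv:2607.22856.

\bibitem{Petrov_2021} A. N. Petrov, Class. Quantum Grav. {\bf 38}, 155017 (2021).

\bibitem{Frolov_1} V. P. Frolov, Quasitopological gravity and double-copy formalism, arXiv:2512.14674.

\bibitem{Frolov_2} V. P. Frolov, Quasitopological gravity with matter: modified double-copy approach, arXiv:2608.12596.

\bibitem{EK} B. Ett and D. Kastor, Kerr-Schild ansatz in Lovelock gravity, arXiv:1103.3182.

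\bibitem{CDJ} P. A. Cano, M. David and S. Jacobs, Accelerating black holes in higher-derivative gravity, arXiv:2609.12781.

\bibitem{Pitts} J. B. Pitts and W. C. Schieve, Found. Phys. {\bf 34}, 211 (2004).

\bibitem{AD} L. F. Abbott and S. Deser, Nucl. Phys. B {\bf 195}, 76 (1982).

\bibitem{NU} E. T. Newman and T. W. J. Unti, J. Math. Phys. {\bf 4}, 1467 (1963).

\bibitem{CMPP} A. Coley, R. Milson, V. Pravda and A. Pravdov\'a, Class. Quantum Grav. {\bf 21}, L35 (2004).

\bibitem{Husain} V. Husain, Phys. Rev. D {\bf 53}, R1759 (1996).

\bibitem{BHMV} P. Bueno, R. A. Hennigar, \'A. J. Murcia and A. Vicente-Cano, Regular geometries from singular matter in quasi-topological gravity, arXiv:2603.10110.

\end{thebibliography}

\end{document}
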